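\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{para}{2mm}{0mm}{}{}{\bfseries}{}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{para}
\newtheorem{fact}[theorem]{}

\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Koszul Pairs and Lowest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a semisimple ring. Jara, L\'opez Pe\~na and \c{S}tefan proved that the six complexes of an almost-Koszul pair $(A,C)$ over $R$ are simultaneously exact, and that a connected $R$-ring is Koszul precisely when it belongs to a pair with exact complexes. We deduce these results from two elementary lemmas about lowest weights. The first shows that the six complexes begin to have homology in the same weight, and have the same homology there. The second shows that a linear resolution of $R$ is already the Koszul complex. The duality between $A$ and $C$ follows from the same two lemmas.
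\end{abstract}

\subjclass[2010]{Primary 16S37; Secondary 16E05 and 16T15}
\maketitle

\section*{Introduction}

The theory of Koszul algebras goes back to Priddy \cite{Pr}, and was extended to graded rings over a semisimple ring $R$ by Beilinson, Ginzburg and Soergel \cite{BGS}. Such a ring $A$ is Koszul when $R$ has a projective resolution over $A$ whose $n$th term is generated in weight $n$. Here \emph{weight} refers to the internal grading.

Jara, L\'opez Pe\~na and \c{S}tefan \cite{JLS} described this property by means of corings. From an \emph{almost-Koszul pair}, formed by a connected $R$-ring $A$ and a compatible connected $R$-coring $C$, they build four one-sided and two two-sided complexes. Their main result has two parts. First, if one of the six complexes is exact then all of them are, and the pair is then called \emph{Koszul} \cite[Theorem 2.3]{JLS}. Second, $A$ is a Koszul ring if and only if it belongs to a Koszul pair, and one may then take $C=\Tor^A_\ast(R,R)$ \cite[Theorem 2.13]{JLS}. The purpose of this note is to give a short proof of both parts, with no additional hypothesis. They appear below as Theorems \ref{th:six} and \ref{th:char}.

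In \cite{JLS}, the passage from one-sided to two-sided complexes uses filtrations and a separate lemma in degree zero. The way back uses splittings of complexes of projective modules and of injective comodules. For modules, the graded Nakayama lemma can replace the filtration; see \cite[Proposition 4.1]{BM} and \cite[Proposition D.0.4]{Pp}. Over a field there is also the theory of acyclic twisting maps, which rests on comparison theorems for spectral sequences; see \cite[\S\S2.3, 2.5]{LV} and \cite[\S\S3--4]{Av}.

We keep the filtration of \cite[Proposition 2.2]{JLS}, but examine it in the first weight in which exactness might fail. In that weight all its layers except one are exact, so it yields an isomorphism in homology rather than a single implication. This is Lemma \ref{le:first}, an elementary relative of the comparison theorems just mentioned. It gives both directions at once, for rings and corings alike, and no module or comodule structure over $A$ or $C$ enters. The model is the identity $(ac-1)a=a(ca-1)$ for noncommutative power series, together with the fact that a factor with constant term $1$ does not change the lowest term of a series.

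For the second part, \cite{JLS} quotes from \cite{BGS} that a Koszul ring is quadratic and has an exact Koszul complex. The proofs of exactness in \cite[Theorem 2.6.1]{BGS}, \cite[Theorem 2.4]{BM} and \cite[Theorem 1.10]{MS} translate Koszulity into the vanishing of $\Ext$ or $\Tor$ groups. They then show, by dimension shifting, that each syzygy of the Koszul complex is generated in its lowest weight, and finally compute that lowest weight part. We retain only this last computation and apply it to the \emph{given} resolution, which turns out to be the Koszul complex (Lemma \ref{le:linear}). Thus exactness never has to be proved, and neither quadraticity nor derived functors are needed to produce the pair. The closest earlier argument that we know is due to Green, Hartman, Marcos and Solberg \cite[Theorem 1.1]{GHMS}, who extract a comultiplication from a minimal resolution over a Koszul quiver algebra.

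The first section contains the definitions, and the second the proof of the main result. In the third we recover the duality theorem \cite[Theorem 2.9]{JLS}. No result on Koszul rings or Koszul pairs is assumed.

\section{Almost-Koszul pairs}

In this section we recall the objects studied in \cite{JLS}. The ring $R$ is semisimple, so every left or right $R$-module is projective, hence flat. We write $\ot$ for $\ot_R$ and $\Id$ for an identity map. Weights are nonnegative and add up in tensor products, $X(m)$ is the part of $X$ of weight $m$, and all differentials preserve weight. The word \emph{degree} refers to the position in a complex.

\begin{fact}[$R$-rings and $R$-corings.]
A \emph{connected $R$-ring} is a graded ring $A=\bigoplus_{n\geq 0}A^n$ with $A^0=R$. Put $V:=A^1$ and $\overline A:=\bigoplus_{n>0}A^n$. One calls $A$ \emph{strongly graded} if $A^{n+1}=A^nV$ for all $n$.

A \emph{connected $R$-coring} is a graded $R$-bimodule $C=\bigoplus_{n\geq0}C_n$ with $C_0=R$, equipped with a coassociative comultiplication $\Delta$. Its components are bimodule maps
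\[
\Delta_{p,q}:C_{p+q}\to C_p\ot C_q,\qquad c\mapsto\sum c_{(1,p)}\ot c_{(2,q)},
\]
and one requires $\Delta_{0,n}(c)=1\ot c$ and $\Delta_{n,0}(c)=c\ot1$. Both $A^n$ and $C_n$ have weight $n$.
\end{fact}

\begin{fact}[Almost-Koszul pairs.]
An \emph{almost-Koszul pair} $(A,C)$ is given by $A$ and $C$ as above and a bimodule isomorphism $C_1\cong V$, which we treat as an identification, such that
\begin{equation}\label{eq:pair}
\sum c_{(1,1)}c_{(2,1)}=0\ \text{ in }A^2,\qquad\text{for all }c\in C_2.
\end{equation}
Define endomorphisms $\lambda$ of $A\ot C$ and $\rho$ of $C\ot A$ by
\[
\lambda(a\ot c)=\sum ac_{(1,1)}\ot c_{(2,n-1)},\qquad
\rho(c\ot a)=\sum c_{(1,n-1)}\ot c_{(2,1)}a,
\]
for $c\in C_n$ with $n>0$, and by zero for $c\in C_0$. Coassociativity and \eqref{eq:pair} give $\lambda^2=0$ and $\rho^2=0$.
\end{fact}

\begin{fact}[The six complexes.]
The pair determines the three chain complexes and three cochain complexes below. Each starts in degree $-1$, and the last column describes the map between degrees $0$ and $-1$.
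\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 &\text{degree }n\geq0&\text{differential}&\text{degree }-1&\text{(co)augmentation}\\ \hline
\K^l_\ast&A\ot C_n&\lambda&R&\text{projection }A\to R\\
\K^r_\ast&C_n\ot A&\rho&R&\text{projection }A\to R\\
\K_\ast&A\ot C_n\ot A&\lambda\ot\Id+(-1)^n\,\Id\ot\rho&A&\text{product }A\ot A\to A\\ \hline
\K_l^\ast&C\ot A^n&\rho&R&\text{inclusion }R\to C\\
\K_r^\ast&A^n\ot C&\lambda&R&\text{inclusion }R\to C\\
\K^\ast&C\ot A^n\ot C&\rho\ot\Id+(-1)^{n+1}\,\Id\ot\lambda&C&\Delta:C\to C\ot C
\end{array}
\]
For $\K_\ast$ and $\K^\ast$, the vanishing of the square of the differential follows from $\lambda^2=\rho^2=0$, associativity and coassociativity. When the pair has to be specified we write $\K^l_\ast(A,C)$, and so on.
\end{fact}

\begin{fact}[The coring $A^!$.]\label{fa:shriek}
Let $A$ be any connected $R$-ring. For $0<i<n$, let
\[
\mu_i:V^{\ot n}\to V^{\ot i-1}\ot A^2\ot V^{\ot n-i-1}
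\]
multiply the factors in positions $i$ and $i+1$. Set $A^!_n:=\bigcap_i\Ker\mu_i$, with $A^!_0=R$ and $A^!_1=V$. By flatness, $A^!_p\ot A^!_q$ consists of the elements of $V^{\ot p+q}$ killed by all $\mu_i$ with $i\neq p$. It therefore contains $A^!_{p+q}$. These inclusions make $A^!$ a connected $R$-coring, and $(A,A^!)$ is almost-Koszul because $A^!_2=\Ker\mu_1$. On $V\ot A^!_{n-1}$ the map $\lambda$ is $\mu_1$ if $n\geq2$, and zero if $n=1$. Hence
\begin{equation}\label{eq:rec}
A^!_n=\Ker\bigl(\lambda|_{V\ot A^!_{n-1}}\bigr),\qquad\text{for all }n\geq1.
\end{equation}
\end{fact}

\begin{fact}[The coring $T(A)$.]\label{fa:T}
The normalized bar complex has terms $\Omega_n(A)=\overline A^{\,\ot n}$, and its differential is the alternating sum of the maps multiplying two adjacent factors. Its homology $T_n(A)$ is $\Tor_n^A(R,R)$, see \cite[\S8.6]{We}. So $T_n(A)$, together with its weights, can be computed from any graded projective resolution of $R$. Cutting tensors in two makes $T(A):=\bigoplus_nT_n(A)$ a connected $R$-coring, graded by $n$.

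If $A$ is strongly graded, then $T_1(A)=\overline A/\overline A^{\,2}=V$, and the pair $(A,T(A))$ is almost-Koszul. Indeed, a $2$-cycle $\sum x_i\ot y_i$ satisfies $\sum x_iy_i=0$, and the weight $2$ part of this equation is \eqref{eq:pair}.

For any $A$, we have $\Omega_{n+1}(A)(n)=0$ and $\Omega_n(A)(n)=V^{\ot n}$, and the maps $\mu_i$ take values in distinct direct summands of $\Omega_{n-1}(A)(n)$. Thus
\begin{equation}\label{eq:diag}
T_n(A)(n)=A^!_n.
\end{equation}
This identifies $A^!$ with a subcoring of $T(A)$, since both comultiplications are given by cutting tensors.
\end{fact}

\section{Koszul pairs}

We first compare the six complexes, and then relate them to linear resolutions. Each step takes one lemma.

\begin{lemma}\label{le:first}
Let $(M,d)$ be a complex of weight-graded right $R$-modules, and let $B$ be a weight-graded left $R$-module, placed in degree $0$, with $B(0)=R$. Suppose that $N:=M\ot B$ is a complex with differential
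\[
\pm\, d\ot\Id+D,
\]
where the sign depends only on the degree, and $D$ either always raises or always lowers the weight of the factor $B$, strictly in both cases. If one of $M$ and $N$ is exact in all weights less than $m$, then so is the other, and $M(m)$ and $N(m)$ have isomorphic homology in every degree. The same holds for $B\ot M$, with left and right interchanged.
\end{lemma}

\begin{proof}
Assume that $M$ is exact in weights less than $m$. The weight of $B$ defines a finite filtration of $N(m)$ by subcomplexes, decreasing if $D$ raises it and increasing if $D$ lowers it. The layers are
\[
\bigl(M(m-j)\ot B(j),\ \pm\, d\ot\Id\bigr),\qquad 0\leq j\leq m.
\]
Those with $j>0$ are exact, as $B(j)$ is flat. The remaining one is $(M(m),\pm d)$. By the long exact homology sequence, $N(m)$ has the same homology as $M(m)$. Induction on $m$ now shows that $M$ and $N$ are exact in weights less than $m$ simultaneously.
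\end{proof}

\begin{theorem}\label{th:six}
The six complexes of an almost-Koszul pair are either all exact or all non-exact. More precisely, let $m>0$ and suppose that one of them is exact in weights less than $m$. Then so are the others and, for every $n$, the groups
\begin{gather*}
\Ho_n(\K^l_\ast(m)),\qquad \Ho_n(\K^r_\ast(m)),\qquad \Ho_n(\K_\ast(m)),\\
\Ho^{m-n}(\K_l^\ast(m)),\qquad \Ho^{m-n}(\K_r^\ast(m)),\qquad \Ho^{m-n}(\K^\ast(m))
\end{gather*}
are isomorphic.
\end{theorem}

\begin{proof}
Disregarding differentials, we have in every degree, including $-1$,
\[
\K_\ast=\K^l_\ast\ot A,\qquad \K_\ast=A\ot\K^r_\ast,\qquad \K^\ast=\K^\ast_l\ot C.
\]
Lemma \ref{le:first} applies to each decomposition. In the first, $\Id\ot\rho$ raises the weight of the last factor. So does the product $a\ot b\mapsto1\ot ab$ when $a\in\overline A$, while for $a\in R$ it is the augmentation of $\K^l_\ast$ tensored with $\Id$. The second decomposition is the mirror image of the first. In the third, $\Id\ot\lambda$ lowers the weight of the last factor. So do all the components of $\Delta$ except $c\mapsto1\ot c$, which is the coaugmentation of $\K^\ast_l$ tensored with $\Id$. The lemma thus compares $\K_\ast$ with $\K^l_\ast$ and with $\K^r_\ast$, and compares $\K^\ast$ with $\K^\ast_l$.

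It remains to link the one-sided chain and cochain complexes, which we do as in \cite{JLS}. In weight $0$ each of the four is an isomorphism $R\to R$. In a weight $k>0$, both $\K^l_\ast$ and $\K_r^\ast$ are the sequence
\[
0\to A^0\ot C_k\xrightarrow{\ \lambda\ }A^1\ot C_{k-1}\xrightarrow{\ \lambda\ }\cdots\xrightarrow{\ \lambda\ }A^k\ot C_0\to0,
\]
degree $n$ of the former being degree $k-n$ of the latter. The same is true of $\K^r_\ast$ and $\K_l^\ast$, with $\rho$ in place of $\lambda$.
\end{proof}

\begin{definition}
A \emph{Koszul pair} is an almost-Koszul pair whose six complexes are exact.
\end{definition}

\begin{fact}[Koszul rings.]
Let $A$ be a connected $R$-ring. A resolution $P_\ast\to R$ by projective graded left $A$-modules is \emph{linear} if each $P_n$ is generated by $P_n(n)$. As in \cite{BGS}, the ring $A$ is \emph{Koszul} if a linear resolution exists.
\end{fact}

\begin{lemma}\label{le:linear}
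Every linear resolution $P_\ast\to R$ is isomorphic to $\K^l_\ast(A,A^!)$.
\end{lemma}

\begin{proof}
Put $W_n:=P_n(n)$. The action $A\ot W_n\to P_n$ is onto, so it has a graded $A$-linear section. As the action is bijective in weight $n$, the image of the section contains $R\ot W_n$, hence all of $A\ot W_n$. Thus $P_n=A\ot W_n$.

Write $P_{-1}=R$ and $P_{-2}=0$. Since $P_{n+1}(n)=0$, the weight $n$ part of the resolution begins with the exact sequence
\[
0\longrightarrow W_n\longrightarrow P_{n-1}(n)\longrightarrow P_{n-2}(n).
\]
For $n=0$ this identifies $W_0$ with $R$, and $P_0\to R$ with the projection $A\to R$. Let $n\geq1$, and suppose that the resolution has been identified with $\K^l_\ast(A,A^!)$ in degrees less than $n$. The last arrow above is then the restriction of $\lambda$ to $V\ot A^!_{n-1}$, which is zero for $n=1$. By \eqref{eq:rec}, the differential maps $W_n$ isomorphically onto $A^!_n\subseteq V\ot A^!_{n-1}$. Under this identification $P_n=A\ot A^!_n$, and the differential agrees with $\lambda$ on $A^!_n$. Both maps are $A$-linear, so they agree on $P_n$.
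\end{proof}

\begin{theorem}\label{th:char}
For a connected $R$-ring $A$, the following conditions are equivalent.
\begin{enumerate}
\item The ring $A$ is Koszul.
\item The ring $A$ is strongly graded and the pair $(A,T(A))$ is Koszul.
\item Some connected $R$-coring $C$ forms a Koszul pair with $A$.
\end{enumerate}
When they hold, $T(A)=A^!$.
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{le:linear} the complex $\K^l_\ast(A,A^!)$ is exact, so $(A,A^!)$ is a Koszul pair, which is already (3). Exactness in degree $0$ reads $\overline A=AV$, so $A$ is strongly graded. Computing $\Tor$ from this resolution, we see that $T_n(A)$ is a subquotient of $R\ot_A(A\ot A^!_n)=A^!_n$, and hence lies in weight $n$. By \eqref{eq:diag} we get $T(A)=A^!$, and (2) follows.

Condition (2) is a special case of (3). Finally, assume (3). Each $C_n$ is a projective left $R$-module, so $A\ot C_n$ is a projective $A$-module generated in weight $n$. Thus $\K^l_\ast(A,C)$ is a linear resolution, which gives (1).
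\end{proof}

\begin{remark}
The proof of Theorem \ref{th:six} uses semisimplicity only through flatness. That theorem therefore holds over an arbitrary ring $R$, provided that $A$ and $C$ are flat as left and as right $R$-modules.
\end{remark}

\section{Duality for Koszul pairs}

The main result is now proved. In this section we show that the same two lemmas recover each member of a Koszul pair from the other.

\begin{fact}[The ring $E(C)$.]
Let $C$ be a connected $R$-coring, $\varepsilon:C\to R$ the projection, and $\overline C:=\bigoplus_{n>0}C_n$. Denote by $\Omega^\ast(C)$ the tensor $R$-ring of $\overline C$, with $\overline C$ in degree $1$. Its differential $\partial$ is the graded derivation given on $\overline C$ by $\sum_{p,q>0}\Delta_{p,q}$. Its cohomology ring is $E(C)=\Ext_C^\ast(R,R)$.

The normalized cobar resolution is the complex $0\to R\to\Omega^\ast(C)\ot C$ with differential
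\begin{equation}\label{eq:cobar}
x\ot c\longmapsto \partial x\ot c+(-1)^n\sum_{p=1}^{k}x\ot\Delta_{p,k-p}(c),\qquad x\in\Omega^n(C),\ c\in C_k.
\end{equation}
It is exact. A contracting homotopy is given by $\varepsilon$ in degree $0$, and by $x\ot y\ot c\mapsto(-1)^n x\ot y\,\varepsilon(c)$ for $x\in\Omega^n(C)$, $y\in\overline C$ and $c\in C$.
\end{fact}

\begin{theorem}
If $(A,C)$ is a Koszul pair, then $C\cong T(A)$ as graded $R$-corings and $E(C)\cong A$ as graded $R$-rings. In particular, the pairs $(A,T(A))$ and $(E(C),C)$ are Koszul.
\end{theorem}

\begin{proof}
Apply Lemma \ref{le:linear} to $\K^l_\ast(A,C)$, for which $W_n=C_n$. The bijections $f_n:C_n\to A^!_n$ constructed in its proof satisfy $f_0=\Id$ and $f_n=(\Id\ot f_{n-1})\circ\Delta_{1,n-1}$. They are therefore the iterated comultiplications $C_n\to V^{\ot n}$, and by coassociativity they form a map of corings. Hence $C\cong A^!=T(A)$, by Theorem \ref{th:char}.

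Let $\gamma:\Omega^\ast(C)\to A$ be the map of $R$-rings extending the projection $\overline C\to C_1=V$. It is onto because $A$ is strongly graded, and $\gamma\partial=0$ by \eqref{eq:pair}. Put $J:=\Ker\gamma$. By \eqref{eq:cobar}, the map $\gamma\ot\Id$, together with the identity of $R$, is a surjective map of complexes from the cobar resolution to $\K^\ast_r$, once the differential of the latter is multiplied by $(-1)^n$ in each degree $n\geq0$. Both complexes are exact, hence so is the kernel $J\ot C$. Its differential \eqref{eq:cobar} is $\partial\ot\Id$ plus terms lowering the weight of the last factor. By Lemma \ref{le:first} the complex $J$ is exact, so $\gamma$ induces an isomorphism $E(C)\cong A$.

In degree $1$ the two isomorphisms are the canonical identifications with $V$, which gives the last assertion.
\end{proof}

\end{document}
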